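# THE EXACT STRENGTH OF PRECIPITOUSNESS OF THE NONSTATIONARY IDEAL

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the consistency strength of "$NS_\kappa$ is precipitous over an inaccessible $\kappa$". It is exactly an $(\omega,\kappa+1)$-repeat point, so Gitik's upper bound cannot be lowered. The same argument removes GCH from his lower bound over the successor of a regular cardinal. A precipitous ideal over a non-Mahlo inaccessible is shown to require at least $o(\alpha)=\alpha^{++}$.

## 0. Introduction

Gitik [Gi], [Gi1] measured the strength of precipitousness of $NS_\kappa$, for $\kappa>\aleph_2$, by repeat points. For $\kappa=\mu^+$ with $\mu$ regular, he showed that an $(\omega,\mu+1)$-repeat point suffices and, under GCH, that it is needed. For an inaccessible $\kappa$, he showed that an $(\omega,\kappa+1)$-repeat point suffices and that an $(\omega,<\kappa)$-repeat point is needed. Problem B2 of [Gi1] asks whether the last upper bound can be lowered. We know of no later improvement of these bounds.

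We prove one lower bound for all regular $\kappa>\aleph_2$, with no assumption on cardinal arithmetic. It meets the upper bound in both cases, so the answer to Problem B2 is negative.

The proof does not use the lower bounds of [Gi] and [Gi1], but it takes three devices from them: the least relevant ordinal, the set that pins it down, and the recovery of a measure from the club filter. The main new step is Claim 3 of Section 3, an induction over the points of a club.

Section 1 states the main theorem and proves two lemmas on repeat points. Section 2 draws some consequences of the Covering Lemma, and Section 3 proves the theorem. Section 4 concerns Problems B3 and B4 of [Gi1], on the first inaccessible. It raises the lower bound there but does not give the exact strength.

## 1. On repeat points

Unless we say otherwise, we assume that no inner model satisfies $\exists\alpha\ o(\alpha)=\alpha^{++}$. Let $K$ be Mitchell's core model, and let $\langle U(\nu,\beta)\mid\beta<o(\nu)\rangle$ be its normal measures over $\nu$. Cardinalities and cofinalities are those of the universe unless $K$ is mentioned. We write $[f]_\beta$ for the element of $\mathrm{Ult}(K,U(\nu,\beta))$ represented by $f$.

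For $A\in K$, the expression $A\in U(\sigma,\beta)$ means $A\cap\sigma\in U(\sigma,\beta)$ if $\beta<o(\sigma)$. **It means $\sigma\in A$ if $\beta=o(\sigma)$.**

We use the following facts; see [Mi1], [Mi2], [Mi3].

* **(K1)** $K$ satisfies GCH. Set forcing changes neither $K$ nor our assumption. The measures are distinct, and the measures over $\nu$ in $\mathrm{Ult}(K,U(\nu,\beta))$ are the $U(\nu,\gamma)$ with $\gamma<\beta$.
* **(K2)** A normal $K$-ultrafilter over $\nu$ that gives a well-founded ultrapower of $K$ is one of the $U(\nu,\beta)$.
* **(K3)** Let $j:V\to M$ be a generic elementary embedding with $M$ transitive and critical point $\kappa$. Then $j\restriction K$ is an iterated ultrapower. So the $K$-ultrafilter derived from $j$ is some $U(\kappa,\xi)$, and $K^M$ agrees with $\mathrm{Ult}(K,U(\kappa,\xi))$ up to the first inaccessible of that model above $\kappa$.
* **(K4)** $\operatorname{cf}((\nu^+)^K)\ge|\nu|$ for every $\nu\ge\aleph_2$.

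**Definition** ([Gi]). An ordinal $\alpha$ is an *$(\omega,\delta)$-repeat point* over $\kappa$ if $\operatorname{cf}\alpha=\omega$, $\alpha+\delta\le o(\kappa)$, and every $A\in\bigcap_{i<\delta}U(\kappa,\alpha+i)$ lies in $\bigcap_{i<\delta}U(\kappa,\gamma+i)$ for unboundedly many $\gamma<\alpha$.

**Theorem 1.1.** *Let $\kappa>\aleph_2$ be regular and suppose that $NS_\kappa$ is precipitous. Put $\theta=\mu$ if $\kappa=\mu^+$, and $\theta=\kappa$ if $\kappa$ is a limit cardinal. Then $K$ has an $(\omega,\theta+1)$-repeat point over $\kappa$.*

**Corollary 1.2.** *The following are equiconsistent:*

1. *$NS_\kappa$ is precipitous over some inaccessible $\kappa$;*
2. *$NS_\kappa$ is precipitous over some weakly inaccessible $\kappa$;*
3. *some $\kappa$ carries an $(\omega,\kappa+1)$-repeat point.*

*With no assumption on cardinal arithmetic, precipitousness of $NS_{\mu^+}$ for a regular $\mu>\aleph_1$ is equiconsistent with an $(\omega,\mu+1)$-repeat point.*

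**Proof.** The upper bounds are [Gi1, Theorem 3.1] and the construction of [Gi]. The lower bounds follow from Theorem 1.1, unless some inner model has $o(\kappa)=\kappa^{++}$. In that case take such a model with GCH and a coherent sequence. It has only $\kappa^+$ subsets of $\kappa$, so Lemma 1.4 below, whose proof uses only coherence, gives the repeat points. $\square$

For the rest of this section we work in $K$. Fix an infinite cardinal $\theta\le\kappa$ and put $\theta(\nu)=\min(\nu,\theta)$. Write $U(\beta)$ for $U(\kappa,\beta)$, and let
$$Z(A)=\{\beta<o(\kappa)\mid A\in U(\beta)\}.$$
For $0<\eta\le\xi<o(\kappa)$, say that $\xi$ *reflects to* $\eta$ if $Z(A)$ meets $[\gamma,\eta)$ for all $A\in U(\xi)$ and all $\gamma<\eta$. Such an $\eta$ is a limit ordinal, because the measures are distinct.

**Lemma 1.3.**

*(a) If $\xi$ reflects to $\eta$, then so does every $\beta\in[\eta,\xi]$.*

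*(b) If $\xi$ reflects to $\eta$ and $\operatorname{cf}\eta\le\kappa$, then $\xi$ reflects to unboundedly many ordinals below $\eta$.*

*(c) If $\alpha+\theta$ reflects to infinitely many ordinals $\le\alpha$, then there is an $(\omega,\theta+1)$-repeat point.*

**Proof.** (a) Suppose that $\beta<\xi$, $E\in U(\beta)$ and $\eta'=\sup(Z(E)\cap\eta)<\eta$. Let
$$f(\nu)=\sup\{\gamma<o(\nu)\mid E\in U(\nu,\gamma)\}.$$
Then $[f]_\gamma=\eta'$ for $\eta'<\gamma<\eta$, while $\zeta=[f]_\xi$ lies in $[\beta,\xi]$. Choose $E'\in U(\zeta)\setminus U(\eta')$. The set $\{\nu\mid E'\in U(\nu,f(\nu))\}$ is in $U(\xi)$ and in no $U(\gamma)$ with $\eta'<\gamma<\eta$. This is a contradiction.

(b) Suppose that $\xi$ reflects to no point of $(\gamma,\eta)$. By induction on $\zeta\in[\gamma,\eta)$ we find $A_\zeta\in U(\xi)$ with $Z(A_\zeta)\cap[\gamma,\zeta)=\emptyset$. If $\zeta>\gamma$, some $A\in U(\xi)$ has $Z(A)\cap[\zeta',\zeta)=\emptyset$ with $\gamma\le\zeta'<\zeta$, and we take $A\cap A_{\zeta'}$. A diagonal intersection along a cofinal subset of $\eta$ now shows that $\xi$ does not reflect to $\eta$.

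(c) Let $\eta\le\alpha$ be the supremum of the first $\omega$ such ordinals. Then $\alpha+\theta$ reflects to $\eta$, and by (a) so does $\eta+\theta$. Let $A\in\bigcap_{i\le\theta}U(\eta+i)$. The measure $U(\eta+\theta)$ contains
$$\{\nu\mid \exists\gamma\ (o(\nu)=\gamma+\theta(\nu)\ \text{ and }\ \forall i\le\theta(\nu)\ A\in U(\nu,\gamma+i))\}.$$
So there are unboundedly many ordinals $\gamma+\theta<\eta$ with $A\in\bigcap_{i\le\theta}U(\gamma+i)$. The corresponding $\gamma$ are unbounded too, since $\gamma\le\gamma_0<\gamma+\theta$ implies $\gamma+\theta=\gamma_0+\theta$. $\square$

The next lemma concerns the up-repeat points of [Gi]. We include a proof for completeness.

**Lemma 1.4.** *Suppose that there is no $(\omega,\theta+1)$-repeat point. Then for every $\alpha<o(\kappa)$ there is $B\subseteq\kappa$ with $\max Z(B)=\alpha$.*

**Proof.** Otherwise there is a least $\zeta\le o(\kappa)$ such that $Z(A)$ meets $(\alpha,\zeta)$ for all $A\in U(\alpha)$. By minimality each such $Z(A)$ is unbounded in $\zeta$. Distinctness of the measures and diagonal intersections give $\operatorname{cf}\zeta>\kappa$, so $\alpha+\theta<\zeta$. A set that is in $U(\gamma)$ for all large $\gamma<\zeta$ is in $U(\alpha)$.

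Call $\beta<\zeta$ *stable* if some $f$ satisfies $[f]_\gamma=\beta$ for all large $\gamma<\zeta$. In this case, for every $E\in U(\beta)$,
$$\{\nu\mid f(\nu)<o(\nu)\text{ and }E\in U(\nu,f(\nu))\}\in U(\alpha).$$
Hence $\beta=[f]_\alpha<\alpha$. The stable ordinals include $0$ and are closed under successors. So their supremum $\eta\le\alpha$ is not stable.

If $\beta\in[\eta,\zeta)$, $A\in U(\beta)$ and $\beta'$ is stable, then $\min(Z(A)\setminus\beta')$ is stable. Thus every $\beta\in[\eta,\zeta)$ reflects to $\eta$.

Let $L_\gamma$ be the set of $\eta'<\gamma$ to which every $\beta\in[\eta',\gamma)$ reflects. It is defined in $\mathrm{Ult}(K,U(\gamma))$ by a formula independent of $\gamma$. For $\alpha+\theta<\gamma<\zeta$ we have $\eta\in L_\gamma$, and $L_\gamma\cap\eta$ decreases with $\gamma$. By Lemma 1.3(c), $L_\gamma\cap\eta$ is finite. So it eventually has a constant size $m$, and $\eta$ is the $(m+1)$-st element of $L_\gamma$. Hence $\eta$ is stable, a contradiction. $\square$

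## 2. On indiscernibles

Call $\nu>\aleph_2$ *covered* if it is inaccessible in $K$ and $\operatorname{cf}\nu<|\nu|$. Fix a covered $\nu$. A set is *small* if its size is less than $|\nu|$. "Large" means "sufficiently large below $\nu$", and "almost contained" means "contained apart from a bounded set". A *$K$-club* is a club of $\nu$ that belongs to $K$.

We use Mitchell's Covering Lemma in the following form; see [Mi3, Section 4]. It is stated there for countably closed covering sets, with the remark that this hypothesis can be dropped. For a strongly inaccessible $\kappa$, our proofs need only the countably closed version.

**Covering Lemma.** *Let $x\subseteq\nu$ be small. There are a set $X$ with $x\subseteq X\subseteq\nu$, a function $h\in K$ from $\nu^{<\omega}$ to $(\nu^{++})^K$, and sets $I(\nu',\beta)\subseteq\nu'$ for $\nu'\le\nu$ and $\beta<o(\nu')$, with the following properties.*

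*(a) Every large $\sigma\in X$ lies either in $h[(X\cap\sigma)^{<\omega}]$ or in some $I(\nu',\beta)$ with $\nu',\beta\in h[\sigma^{<\omega}]$.*

*(b) Let $f:\nu\to\mathcal P(\nu)$ belong to $K$. For all large $\sigma$, if $\sigma\in I(\nu',\beta)$ and $A\in f[\sigma]$, then $\sigma\in A\iff A\in U(\nu',\beta)$.*

Put $H_\nu=H(\nu^{+3})^K$. A *frame* at $\nu$ is a continuous sequence $N=\langle N_\sigma\mid\sigma<\nu\rangle\in K$ of elementary submodels of $H_\nu$, each of $K$-size less than $\nu$, such that
$$U\restriction(\nu+1)\in N_0,\qquad N_\sigma\in N_{\sigma+1},\qquad \sigma\subseteq N_\sigma\cap\nu\in\nu .$$
Let $N_\nu=\bigcup_{\sigma<\nu}N_\sigma$, and let $D(N)$ be the $K$-club $\{\sigma\mid N_\sigma\cap\nu=\sigma\}$.

A frame $N'$ *extends* $N$ if $N\in N'_\nu$. Then every large $\sigma\in D(N')$ is in $D(N)$ and satisfies $N_\sigma\subseteq N'_\sigma$. By (K4), applied to the three successors of $\nu$ in $K$, every small subset of $H_\nu$ is contained in some $N_\nu$.

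An *$N$-label* of $\sigma\in D(N)$ is an ordinal $\beta\in N_\sigma\cap o(\nu)$ such that
$$\sigma\in A\iff A\in U(\nu,\beta)\qquad\text{for all }A\in N_\sigma\cap\mathcal P(\nu).$$
It is unique, because distinct measures in $N_\sigma$ differ on a set in $N_\sigma$. If $\sigma$ has a label $\beta$, then $\sigma$ is inaccessible in $K$ and is a limit point of $D(N)$. By Łoś's theorem,
$$c_\sigma([f]_\beta)=f(\sigma)\qquad(f\in N_\sigma,\ f:\nu\to V_\nu^K)$$
is an elementary map. It fixes the ordinals below $\sigma$. It sends $\nu$ to $\sigma$, $\beta$ to $o(\sigma)$, and $A\subseteq V^K_\nu$ to $A\cap V_\sigma^K$. For $A,\gamma\in N_\sigma$ with $A\subseteq\nu$ and $\gamma\le\beta$, we have
$$A\in U(\nu,\gamma)\iff A\in U(\sigma,c_\sigma(\gamma)).$$

We say that $N$ *captures* $z$ at $\sigma$ if $z=f(\sigma)$ for some $f:\nu\to V^K_\nu$ in $N_\sigma$.

Call $N$ a *frame for* $x\subseteq\nu$ if, for every extension $N'$, all large $\sigma\in x\cap D(N)$ are in $D(N')$ and have an $N'$-label that belongs to $N_\sigma$. Extensions of $N$ are then frames for $x$. Any two frames for $x$ have a common extension, so on a final segment of $x$ they pick out the same points and give them the same labels. We write $b(\sigma)$ for this label.

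A small unbounded subset of $\nu$ is *diagonal* if it is almost contained in every $K$-club. If $N$ is a frame for a small $x$, then $x\cap D(N)$ is bounded or diagonal.

**Lemma 2.1.** *Let $x\subseteq\nu$ be small, and let $z_\sigma\in H_\sigma$ for $\sigma\in x$. There is a frame $N$ for $x$ that captures $z_\sigma$ at every large $\sigma\in x\cap D(N)$.*

**Proof.** Fix in $K$ an enumeration of $V_\nu^K$ that lists each $H_\sigma$ in $(\sigma^{+3})^K$ steps. Apply the Covering Lemma to $x$ together with the indices of the $z_\sigma$. Let $N$ be a frame with $h$ and the enumeration in $N_0$.

Let $\sigma\in x\cap D(N)$ be large. Since $h[\sigma^{<\omega}]\subseteq N_\sigma$, clause (a) puts $\sigma$ in some $I(\nu,\beta)$ with $\beta\in N_\sigma$. Given an extension $N'$, let $f\in K$ enumerate $N'_\nu\cap\mathcal P(\nu)$. The $\sigma\in D(N')$ with $f[\sigma]=N'_\sigma\cap\mathcal P(\nu)$ contain a $K$-club. Applying (b) to this club and to $f$ shows that $N$ is a frame for $x$.

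By (b), all large members of the sets $I(\nu',\beta)$ are inaccessible in $K$. So for large $\sigma$, clause (a) and induction show that every member of $X\cap(\sigma^{+3})^K$ is obtained from ordinals $\le\sigma$ by finitely many applications of $h$. Hence $N$ captures $z_\sigma$. $\square$

Part (a) of the next lemma is the usual coherence of Mitchell's indiscernibles.

**Lemma 2.2.** *Let $x\subseteq\nu$ be small, let $u\subseteq x$ consist of covered ordinals $\tau$ with $|x|<|\tau|$, and let $z_\sigma\in H_\sigma$ for $\sigma<\nu$. There is a frame for $x$ such that each of its extensions $N$ satisfies the following for all large $\tau\in u\cap D(N)$.*

*(a) If $x\cap D(N)\cap\tau$ is unbounded in $\tau$, then it is diagonal in $\tau$. Its sufficiently large members $\sigma$ satisfy $b(\sigma)<b(\tau)$, and their label at $\tau$ is $c_\tau(b(\sigma))$.*

*(b) If $\operatorname{cf}\tau>\omega$, then $N$ captures $z_\sigma$ at club many $\sigma<\tau$.*

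**Proof.** For $\tau\in u$ choose a club $e_\tau\subseteq\tau$ of order type $\operatorname{cf}\tau$. Apply Lemma 2.1 at $\tau$ to $(x\cap\tau)\cup e_\tau$ and the $z_\sigma$, obtaining a frame $N^\tau\in H_\tau$. Then apply it at $\nu$ to $x$ and the $N^\tau$. Let $N$ extend the resulting frame.

For large $\tau\in u\cap D(N)$ we have $N^\tau=c_\tau(\tilde N)$, where $\tilde N\in N_\tau$ is a frame at $\nu$ in the ultrapower by $U(\nu,b(\tau))$. Let $\sigma\in D(N)\cap\tau$ be so large that $\tilde N\in N_\sigma$. Then $\sigma\in D(\tilde N)$ and $\tilde N_\sigma\subseteq N_\sigma$. Also $\tilde N_\sigma$ has size at most $\sigma$ in the ultrapower. Applying $c_\tau$ gives
$$\sigma\in D(N^\tau)\qquad\text{and}\qquad N^\tau_\sigma\subseteq c_\tau[N_\sigma].$$
Since $c_\tau(f)=f\restriction\tau$ for $f:\nu\to V_\nu^K$, part (b) holds on a final segment of $e_\tau\cap D(N)$.

It also follows that the set in (a) is diagonal in $\tau$. Each sufficiently large member $\sigma$ has a label at $\tau$ of the form $c_\tau(\gamma)$, with $\gamma\in N_\sigma\cap b(\tau)$. Extend $N^\tau$ to a frame that contains the sequence
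$$\big\langle\{A\cap\tau\mid A\in N_{\sigma'}\cap\mathcal P(\nu)\}\ \big|\ \sigma'<\tau\big\rangle .$$
For sufficiently large $\sigma$, the label $c_\tau(\gamma)$ remains valid for this extension. So for $A\in N_\sigma\cap\mathcal P(\nu)$,
$$\sigma\in A\iff A\in U(\tau,c_\tau(\gamma))\iff A\in U(\nu,\gamma).$$
Thus $\gamma=b(\sigma)$. $\square$

The next lemma replaces countable closure in our argument. It is a weak form of the maximality of Mitchell's indiscernibles. Schimmerling and Zhang [Sc-Zh] also use chains in place of closure to obtain maximality.

Let $q$ be an infinite set of pairs $(\tau,\Gamma)$ with $\tau<\nu$ and $\Gamma\subseteq o(\nu)$. Let $E_\tau\subseteq\tau$ be sets such that each $\delta<\nu$ is disjoint from $E_\tau$ for all large $\tau$. For a small $z\subseteq\nu$ and a frame $N$ for $z$, put
$$\mathrm{tp}(z)=\{(\tau,\Gamma)\in q\mid\text{some }\sigma\in z\cap D(N)\cap E_\tau\text{ has a label in }\Gamma\}.$$
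Write $\subseteq^*$ for inclusion apart from pairs with $\tau$ in a bounded set. Up to such pairs, $\mathrm{tp}(z)$ does not depend on $N$.

**Lemma 2.3.** *If $|q|^+<|\nu|$, there is $z$ with $|z|\le|q|$ such that $\mathrm{tp}(y)\subseteq^*\mathrm{tp}(z)$ for every small $y$.*

**Proof.** Otherwise choose sets $y_j$ of size at most $|q|$, for $j<|q|^+$, with
$$\mathrm{tp}(y_j)\not\subseteq^*\mathrm{tp}\Big(\bigcup_{i<j}y_i\Big).$$
The union of all the $y_j$ is small, so we can compute all these sets with one frame. The sets on the right then form an increasing sequence of subsets of $q$ of length $|q|^+$. It is eventually constant, a contradiction. $\square$

Suppose that $(\operatorname{cf}\nu)^+\le\epsilon<|\nu|$. An *$\epsilon$-chain* is a continuous sequence $\langle X_k\mid k<(\operatorname{cf}\nu)^+\rangle$ of elementary submodels of a large $H(\Theta)$, each of size $\epsilon$, with $X_k\in X_{k+1}$ and $\epsilon+1\subseteq X_0$. We require that $X_0$ contain $\nu$, $H_\nu$ and the other parameters in use. Let $X$ be the union of the chain, and put
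$$\sigma^X=\min(X\setminus\sigma),\qquad y^X=\{\sigma^X\mid\sigma\in y\}.$$
The following argument is in the spirit of [Gi1, Proposition 2.1] and [Dz-Sh].

**Lemma 2.4.**

*(a) If $E\in X$ is closed and $\sigma\in E\cap\nu$, then $\sigma^X\in E$. If also $\sigma\notin X$, then $\sigma^X$ is a limit point of $E$ and $\operatorname{cf}\sigma^X>\epsilon$.*

*(b) Let $y\subseteq\nu$ be unbounded, of size $\operatorname{cf}\nu$, and almost contained in every $K$-club that belongs to $X$. Then $y^X$ is diagonal and is contained in some $X_k$.*

*(c) Let $\chi\le\epsilon$ and let $E\subseteq\nu$ be closed. Suppose that, for every $K$-club $D$, the set $E\cap D$ has unboundedly many points of cofinality $\ge\chi$. Then some diagonal subset of $E$ consists of points of cofinality $\ge\chi$.*

**Proof.** (a) Suppose $\sigma\notin X$. Then $X\cap\sigma^X\subseteq\sigma$, so $\operatorname{cf}\sigma^X>\epsilon$. The ordinal $\sup(E\cap\sigma^X)$ is in $X$ and is at least $\sigma$, so it equals $\sigma^X$.

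(b) By its size, $y^X\subseteq X_k$ for some $k$. Take a frame $N\in X$ for $X_k\cap\nu$. By (a), $y^X$ is almost contained in $D(N)$, so it is diagonal.

(c) Take a chain with $E\in X_0$ and a frame $N$ with $X\cap H_\nu\subseteq N_\nu$. Apply (a) and (b) to an unbounded $y\subseteq E\cap D(N)$ of size $\operatorname{cf}\nu$ whose points have cofinality $\ge\chi$. $\square$

## 3. On the strength of precipitousness over a regular cardinal

**Proof of Theorem 1.1.** Suppose that there is no $(\omega,\theta+1)$-repeat point over $\kappa$.

Let $\chi=\omega_1$ if $\theta=\lambda^+$ with $\operatorname{cf}\lambda=\omega$, and let $\chi=\omega$ otherwise. Thus $\chi^+<\theta$, and $\chi\ne\operatorname{cf}\lambda$ whenever $\theta=\lambda^+$. Let
$$S=\{\sigma<\kappa\mid\operatorname{cf}\sigma\ge\chi\}.$$
We use only generic ultrapowers by $NS_\kappa$ with $S$ in the generic filter. An ordinal $\xi$ is *relevant* if some condition forces it to be the index given by (K3). Let $\alpha$ be the least relevant ordinal. By Lemma 1.4, fix $B\in K$ with $\max Z(B)=\alpha$.

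For an index $\beta$ over $\nu\le\kappa$, let $\bar\beta$ be the largest $\gamma\le\beta$ with $B\in U(\nu,\gamma)$, if there is one. For $\sigma<\kappa$, let $\sigma^*$ be $\bar\beta$ for the index $\beta=o(\sigma)$ over $\sigma$. Define $t(\sigma)$ by
$$o(\sigma)=\sigma^*+t(\sigma).$$

A set that lies in $U(\kappa,\xi)$ for all $\xi\ge\alpha$ contains the intersection of $S$ with a club. Since $\bar\xi=\alpha$ for all such $\xi$, we obtain:

> $(\dagger)$ Suppose that $i<\theta$, $\alpha+i<o(\kappa)$ and $A\in U(\kappa,\alpha+i)$. Then for all $\sigma\in S$ in some club, $\sigma^*$ exists, and $t(\sigma)\ge i$ implies $A\in U(\sigma,\sigma^*+i)$.

If $\alpha+\theta<o(\kappa)$, let $P$ be an arbitrary member of $U(\kappa,\alpha+\theta)$. Otherwise let $P=\emptyset$. Call an index $\gamma$ over $\nu$ *long* if
$$\gamma+\theta(\nu)<o(\nu),\qquad \overline{\gamma+\theta(\nu)}=\gamma,\qquad P\in U(\nu,\gamma+\theta(\nu)).$$
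We will find an ordinal $\eta\le\alpha$, independent of $P$, that is a limit of long indices over $\kappa$.

**Claim 1.** *There is a club $C\subseteq\kappa$ such that every $\tau\in C\cap S$ has the following properties.*

1. *$\tau>\aleph_2$ is inaccessible in $K$, $\tau^*$ exists, and $|\tau|=\theta(\tau)>\chi^+$. If $\theta$ is a limit cardinal, so is $|\tau|$.*
2. *If $t(\tau)\ge|\tau|$, then $P\in U(\tau,\tau^*+|\tau|)$.*
3. *If $\operatorname{cf}\tau>\chi$ and $t(\tau)<|\tau|$, then $t(\sigma)<t(\tau)$ for all $\sigma\in S$ in some club of $\tau$. In particular, $\operatorname{cf}\tau>\chi$ implies $t(\tau)>0$.*
4. *If $\operatorname{cf}\tau>\chi$ and $a\in U(\tau,\tau^*)$, then $a\in U(\sigma,\sigma^*)$ for all $\sigma\in S$ in some club of $\tau$.*
5. *If $\theta$ is a limit cardinal and $\operatorname{cf}\tau=|\tau|$, then $t(\tau)\ge|\tau|$.*

**Proof.** For (1)–(4) it is enough to check the property at $\kappa$ in an arbitrary generic ultrapower $M$. There $o(\kappa)=\xi\ge\alpha$, $\kappa^*=\alpha$ and $|\kappa|=\theta$. This gives (1) and (2). Every club of $\kappa$ in $V$ belongs to $M$, so $(\dagger)$ with $i=0$ gives (4).

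For (3), suppose that $\operatorname{cf}^M\kappa>\chi$, that $\xi=\alpha+i$ with $i<\theta$, and that $T=\{\sigma\in S\mid t(\sigma)\ge i\}$ is stationary in $M$. By $(\dagger)$, a set $A\in\mathcal P(\kappa)^K$ is in $U(\kappa,\xi)$ if and only if $A\in U(\sigma,\sigma^*+i)$ for all $\sigma\in T$ outside a nonstationary set of $M$. So $U(\kappa,\xi)\in M$.

In $M$, any countably many members of $U(\kappa,\xi)$ lie in a single $U(\sigma,\sigma^*+i)$. This is a principal ultrafilter or a measure of $K^M$. Hence the ultrapower of $K^M$ by $U(\kappa,\xi)$ is well founded. By (K2) in $M$, we get $U(\kappa,\xi)=U(\kappa,\beta)$ for some $\beta<\xi$, which is impossible.

For (5), let $\theta$ be a limit cardinal, so that $\chi=\omega$, and let $C$ satisfy (1)–(4). We show by induction on the limit points $\tau$ of $C$ that $\operatorname{cf}\tau>\aleph_\gamma$ implies $t(\tau)\ge\gamma$. If $t(\tau)<\gamma$, the club given by (3) contains a limit point $\sigma$ of $C$ of cofinality $\aleph_{t(\tau)+1}$. By induction $t(\sigma)\ge t(\tau)$, a contradiction. When $\operatorname{cf}\tau=|\tau|$, this cardinal is weakly inaccessible, so $t(\tau)\ge|\tau|$. Replace $C$ by its limit points. $\square$

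Fix such a club $C$; any smaller club would do as well. From now on, frames at $\nu$ have $B\cap\nu$, $P\cap\nu$ and $\theta(\nu)$ in their first model. If $\sigma\in C\cap S$ has a label, then $\bar b(\sigma)=\overline{b(\sigma)}$ exists, and $c_\sigma(\bar b(\sigma))=\sigma^*$.

**Claim 2.** *Let $N$ be a frame at $\nu<\kappa$. Let $\tau\in C\cap D(N)$ have a label, with $\operatorname{cf}\tau>\chi$. There is a club $e\subseteq\tau\cap D(N)$ such that every $\sigma\in e\cap S$ satisfies $\bar b(\tau)\in N_\sigma$ and*
$$A\in U(\sigma,\sigma^*)\iff A\in U(\nu,\bar b(\tau))\qquad\text{for all }A\in N_\sigma\cap\mathcal P(\nu).$$
*If such a $\sigma$ has a label, then $\bar b(\sigma)=\bar b(\tau)$.*

**Proof.** By Claim 1(3), $U(\tau,\tau^*)$ is a normal measure. It agrees with $U(\nu,\bar b(\tau))$ on $N_\tau$. So it contains
$$a=\{\sigma\in D(N)\cap\tau\mid\sigma\in A\text{ for all }A\in N_\sigma\cap U(\nu,\bar b(\tau))\}.$$
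Apply Claim 1(4) to $a$. Intersect the resulting club with $D(N)$, and remove an initial segment so that $\bar b(\tau)\in N_\sigma$.

Let $\sigma\in S$ be in this club and let $A\in N_\sigma\cap U(\nu,\bar b(\tau))$. Then $A\in N_{\sigma'}$ for some $\sigma'<\sigma$, so $a\setminus\sigma'\subseteq A$. Hence $A\in U(\sigma,\sigma^*)$. Complements give the converse. For the last assertion, the measures with indices $\bar b(\sigma)$ and $\bar b(\tau)$ both belong to $N_\sigma$ and agree on it. $\square$

Every $\nu\in C$ of cofinality $\chi$ is covered. For such $\nu$, let $\eta(\nu,C)\le o(\nu)$ be the least $\eta$ such that, in every diagonal subset of $C\cap S\cap\nu$, all large members satisfy $\bar b(\sigma)<\eta$. For $Y\subseteq o(\nu)$ put
$$\hat Y=Y\cup\{\beta\mid\beta\le\gamma\text{ for some long }\gamma\in Y\}.$$

**Claim 3.** *Let $\nu\in C$ have cofinality $\chi$. There is $Y\in K$ with $Y\subseteq\eta(\nu,C)$ and $|Y|^K\le\nu$ such that, in every diagonal subset of $C\cap S\cap\nu$, all large members satisfy $\bar b(\sigma)\in\hat Y$.*

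**Proof.** We argue by induction on $\nu$. Fix such sets $Y_\sigma$ for the smaller $\sigma\in C$ of cofinality $\chi$, and let $Y_\sigma=\emptyset$ for the other $\sigma<\nu$. Put $\eta=\eta(\nu,C)$.

Let $\epsilon=\lambda$ if $\theta=\lambda^+$, and $\epsilon=\chi^+$ otherwise. Take an $\epsilon$-chain $\langle X_k\mid k<\chi^+\rangle$ with union $X$. Since $X$ is small, there is $Y\subseteq\eta$ in $K$, of $K$-size at most $\nu$, that contains every set of this kind in $X$. Suppose that $Y$ does not work. Then there is a diagonal $y\subseteq C\cap S$ of order type $\chi$ with $\bar b(\sigma)\notin\hat Y$ for all $\sigma\in y$.

By Lemma 2.4, $u=y^X$ is a diagonal subset of $C\cap S$ and is contained in some $X_{k_0}$. Choose a frame $N'\in X$ for $X_{k_0}\cap\nu$. If $\theta$ is a limit cardinal, let it satisfy Lemma 2.2(b) for $z_\sigma=Y_\sigma$, at the covered points of $C\cap S\cap X_{k_0}\cap\nu$. Put $Y'=N'_\nu\cap\eta$. Then $Y'\in X$, so $Y'\subseteq Y$. For large $\tau\in u$,
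$$\gamma_\tau:=\bar b(\tau)\in Y'\cap X.$$
Hence $y\cap X$ is bounded, and we may assume it is empty. So every $\tau\in u$ is a limit point of $C$ of cofinality greater than $\epsilon$.

For $\tau\in u$ and $k\ge k_0$, put
$$\rho^k_\tau=\sup(X_k\cap\tau),\qquad\rho_\tau=\sup(X\cap\tau).$$
The $\rho_\tau^k$ belong to $X\cap C$ and increase continuously to $\rho_\tau\in C$, which has cofinality $\chi^+$. A club of $\tau$ that belongs to $X$ contains $\rho_\tau$ and all sufficiently late $\rho^k_\tau$.

Let $x$ be the closure of $X\cap\nu$ in $\nu$. Choose a frame $N$ for $x$ with $X\cap H_\nu\subseteq N_\nu$. Let it satisfy Lemma 2.2(a) at the points of $x\cap C$ of cofinality $\chi$.

For each $k\ge k_0$ choose a frame $N^k\in X$ for $X_k\cap\nu$. There is $\delta_k<\nu$ such that $N^k\in N_{\delta_k}$ and the two frames give the same labels on $(X_k\cap D(N))\setminus\delta_k$. Since $\operatorname{cf}\nu=\chi$, the $\delta_k$ are bounded for $k$ in some unbounded $J\subseteq\chi^+$.

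Remove an initial segment of $u$. We may then assume that each $\rho_\tau^{k_0}$ is above this bound, that $N'\in N_{\rho^{k_0}_\tau}$, and that each $\rho_\tau^{k_0}$ is above the thresholds in the properties of $N$ and $N'$.

**Subclaim 3.1.** *Let $u'\subseteq u$ be unbounded, and for $\tau\in u'$ let $\Gamma_\tau\in X$ be a subset of $o(\nu)$. Suppose that $\{\sigma_\tau\mid\tau\in u'\}\subseteq C\cap S$ is diagonal, with $\rho_\tau\le\sigma_\tau<\tau$ and $b(\sigma_\tau)\in\Gamma_\tau$. Then for unboundedly many $\tau\in u'$, the ordinal $\rho_\tau$ is a limit of points $\sigma\in X\cap C\cap S\cap D(N)$ with $b(\sigma)\in\Gamma_\tau$.*

**Proof.** All the pairs $(\tau,\Gamma_\tau)$ lie in one $X_{k_1}$. We first find a set of pairs $q\in X$, with $q\subseteq X_{k_1}$ and $|q|^+<|\nu|$, that contains $(\tau,\Gamma_\tau)$ for unboundedly many $\tau$.

If $\theta$ is a limit cardinal, take all the pairs in $X_{k_1}$. If $\theta=\lambda^+$, then $X_{k_1}$ is an increasing union of $\operatorname{cf}\lambda$ many members of $X$, each of size less than $\lambda$. Since $\operatorname{cf}\lambda\ne\chi$, one of them will do. Shrink $u'$ accordingly.

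For $k\ge k_1$, apply Lemma 2.3 to $q$ and the sets
$$E_\tau=C\cap S\cap(\sup(X_k\cap\tau),\tau).$$
By elementarity the resulting set $z_k$ can be taken in $X$, and then $z_k\subseteq X$. Compare $z_k$ with $\{\sigma_\tau\mid\tau\in u'\}$. For all $\tau\in u'$ above some $\delta'_k<\nu$, the set $z_k\cap C\cap S\cap D(N)$ has a point in $(\rho_\tau^k,\tau)$ with a label in $\Gamma_\tau$. This point is in $X$, so it is below $\rho_\tau$. Finally, the $\delta'_k$ are bounded on an unbounded set of $k<\chi^+$. $\square$

Call $\sigma\in X\cap C\cap S\cap D(N)$ *bad* if $\bar b(\sigma)\notin\hat Y'$. Apply Subclaim 3.1 with $\sigma_\tau\in y$ and $\Gamma_\tau=\{\beta\mid\bar\beta\notin\hat Y'\}$. After shrinking $u$, every $\rho_\tau$ is a limit of bad points. In particular $\rho_\tau\in x\cap D(N)$, so it has a label.

For a fixed $\tau\in u$, say that a property holds for *typical* $\sigma$ if it holds for $\sigma=\rho^k_\tau$ whenever $\operatorname{cf}k=\chi$ and $k$ lies in a suitable club of $\chi^+$. Any club of $\rho_\tau$ contains the typical $\sigma$, and so does any club of $\tau$ that belongs to $X$. A typical $\sigma$ is in $C$, has cofinality $\chi$, and is a limit of bad points.

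**Subclaim 3.2.** *For $\tau\in u$ and typical $\sigma$, we have $\bar b(\sigma)=\bar b(\rho_\tau)=\gamma_\tau$.*

**Proof.** Put $\gamma=\bar b(\rho_\tau)$. Claim 2 at $\rho_\tau$ gives $\bar b(\sigma)=\gamma$ for typical $\sigma$. Fix one such $\sigma$, and choose $k\in J$ with $\sigma\in X_k$. Then
$$\gamma\in N^k_\sigma\subseteq N^k_{\rho_\tau}\subseteq N_{\rho_\tau}.$$
Now apply Claim 2 to $\tau$ and $N^k$. Its club can be chosen in $X$, so it contains $\rho_\tau$. Thus $\gamma_\tau\in N^k_{\rho_\tau}$, and for all $A\in N^k_{\rho_\tau}\cap\mathcal P(\nu)$,
$$A\in U(\nu,\gamma_\tau)\iff A\in U(\rho_\tau,\rho_\tau^*)\iff A\in U(\nu,\gamma).$$
Hence $\gamma=\gamma_\tau$. $\square$

Let $\tau\in u$ and let $\sigma$ be typical. By Lemma 2.2(a), every sufficiently large bad $\sigma'<\sigma$ has $b(\sigma')<b(\sigma)$, and so $\bar b(\sigma')\le\gamma_\tau$. Since $\gamma_\tau\in Y'$ and $\sigma'$ is bad, $\gamma_\tau$ is not long.

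If $t(\tau)\ge|\tau|$, then Claim 1(2) and the elementarity of $c_\tau$ would make $\gamma_\tau$ long. Therefore
$$t(\tau)<|\tau|. \tag{1}$$
The club of Claim 1(3) at $\tau$ can be chosen in $X$. So, for typical $\sigma$ and also for $\sigma=\rho_\tau$, we have $t(\sigma)<t(\tau)<\sigma$. For these $\sigma$ the map $c_\sigma$ fixes $t(\sigma)$, and we get
$$b(\sigma)=\gamma_\tau+t(\sigma). \tag{2}$$

**Case 1.** $\theta=\lambda^+$.

We have $t(\tau)\in X$, $|t(\tau)|\le\lambda$ and $\lambda\subseteq X$. So $t(\tau)\subseteq X$, and (2) gives $b(\rho_\tau)\in X$. Apply Subclaim 3.1 with $\sigma_\tau=\rho_\tau$ and $\Gamma_\tau=\{b(\rho_\tau)\}$. For some $\tau\in u$, the ordinal $\rho_\tau$ is a limit of points of $x\cap D(N)$ with label $b(\rho_\tau)$. The same is then true of a typical $\sigma$. By Lemma 2.2(a), $b(\rho_\tau)<b(\sigma)$.

But Claim 1(3) at $\rho_\tau$ gives $t(\sigma)<t(\rho_\tau)$ for typical $\sigma$. By (2), $b(\sigma)<b(\rho_\tau)$. This is a contradiction.

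**Case 2.** $\theta$ is a limit cardinal.

Fix $\tau\in u$. By (1) and Claim 1(5), $\tau$ is covered. By the choice of $N'$, a typical $\sigma$ satisfies $Y_\sigma=f(\sigma)$ for some $f\in N'_\sigma\subseteq N_\sigma$. Put $\beta=b(\sigma)$ and $\tilde Y=[f]_\beta$, so that $c_\sigma(\tilde Y)=Y_\sigma$. By (2), $\beta\in N'_\nu$. Thus $\tilde Y\in N'_\nu$ is a subset of $\beta$ of $K$-size at most $\nu$, and so $\tilde Y\subseteq N'_\nu$.

By Lemma 2.2(a), the bad points $\sigma'<\sigma$ form a diagonal subset of $C\cap S\cap\sigma$. Their labels at $\sigma$ are eventually $c_\sigma(b(\sigma'))$. Apply the induction hypothesis at $\sigma$ and pull it back through $c_\sigma$. We find a bad $\sigma'$ with $b(\sigma')<\beta$ such that either $\bar b(\sigma')\in\tilde Y$, or $\bar b(\sigma')\le\gamma$ for some long $\gamma\in\tilde Y$.

Both $\bar b(\sigma')$ and any such $\gamma$ are indices below $\beta$ of measures that contain $B\cap\nu$. So they are at most $\bar\beta=\gamma_\tau<\eta$. The relevant member of $\tilde Y$ therefore lies in $N'_\nu\cap\eta=Y'$. Hence $\bar b(\sigma')\in\hat Y'$, although $\sigma'$ is bad.

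This proves Claim 3. $\square$

Now fix a generic ultrapower $j:V\to M$ whose index is $\alpha$. In $M$ we have $t(\kappa)=0$, so $\operatorname{cf}\kappa=\chi$ by Claim 1(3). For a club $C\in V$ such that $\sigma^*$ exists for all $\sigma\in C\cap S$, let $\eta(C)\le\alpha$ be $\eta(\kappa,j(C))$ as computed in $M$. It does not increase when $C$ shrinks.

Let $\eta$ be the least value of $\eta(C)$. It does not depend on $P$. All clubs of $\kappa$ in $K^M$ belong to $V$, where $\kappa$ is regular. So Lemma 2.4(c), applied in $M$, gives a diagonal subset of $C\cap S$ for every $C$. Hence $\eta>0$.

**Claim 4.** *The ordinal $\eta$ is the supremum of a set of long indices below $\eta$ that belongs to $K$ and has $K$-size at most $\kappa$.*

**Proof.** Choose $C$ as in Claim 1 with $\eta(C)=\eta$. Claim 3, applied in $M$ to $\kappa\in j(C)$, gives a set $Y\subseteq\eta$. By (K3), $Y\in K$ and $|Y|^K\le\kappa$.

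Since $\alpha\notin Y$, a diagonal intersection gives $A\in U(\kappa,\alpha)$ that lies in no $U(\kappa,\gamma)$ with $\gamma\in Y$. By $(\dagger)$ there is a club $C'\subseteq C$ in $V$ with $A\in U(\sigma,\sigma^*)$ for all $\sigma\in C'\cap S$.

Consider, in $M$, a diagonal subset of $C'\cap S$. Its large members satisfy $A\in U(\kappa,\bar b(\sigma))$, so $\bar b(\sigma)\in\hat Y\setminus Y$. Thus $\bar b(\sigma)$ is strictly below a long member of $Y$. It follows that
$$\eta\le\eta(C')\le\sup\{\gamma\in Y\mid\gamma\text{ is long}\}\le\eta.\qquad\square$$

If $\gamma<\gamma'$ are long, then $\gamma+\theta<\gamma'$. So $Z(P)$ is unbounded in $\eta$, and $\operatorname{cf}^K\eta\le\kappa$. In particular $P\ne\emptyset$, which means that $\alpha+\theta<o(\kappa)$. Since $P\in U(\kappa,\alpha+\theta)$ was arbitrary, $\alpha+\theta$ reflects to $\eta$. Parts (b) and (c) of Lemma 1.3 now give an $(\omega,\theta+1)$-repeat point. This contradiction proves Theorem 1.1. $\square$

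## 4. On the strength of a precipitous ideal over a non-Mahlo cardinal

For a precipitous ideal over the first inaccessible, [Gi1] records the lower bound $o(\kappa)=\kappa$ and the upper bound of a Woodin cardinal. In related work, Gitik, Hayut and Karagila [Gi-Ha-Ka] used the Covering Lemma to obtain $o(\kappa)\ge\kappa+1$ from a non-Mahlo inaccessible that is measurable in a model of ZF.

**Theorem 4.1** (ZFC). *Let $\kappa$ be weakly inaccessible but not weakly Mahlo. Suppose that one of the following holds.*

*(a) There is a $\kappa$-complete precipitous ideal over $\kappa$.*

*(b) Some set forcing makes $\kappa$ singular and preserves all cardinals $\le\kappa$.*

*Then some inner model satisfies $\exists\alpha\ o(\alpha)=\alpha^{++}$.*

**Proof.** Suppose not. Let $C$ be a closed set of singular cardinals above $\aleph_2$, and let $C^*$ be the set of its members that are inaccessible in $K$.

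We define $r(\nu)$ for $\nu\in C^*$ by recursion. A *bound at $\nu$* is a pair $(w,D)\in K$, where $w$ well-orders $\nu$ and $D$ is a club of $\nu$, such that
$$r(\sigma)<\operatorname{otp}(w\restriction\sigma)\qquad\text{for all }\sigma\in C^*\cap D.$$
Let $r(\nu)$ be the least order type of such a $w$.

**Claim.** *There is a bound at every $\nu\in C^*$.*

**Proof.** By induction, fix bounds $(w_\tau,D_\tau)$ with $\operatorname{otp}(w_\tau)=r(\tau)$ for $\tau\in C^*\cap\nu$. Let $X$ be the union of a $(\operatorname{cf}\nu)^+$-chain, and let $N$ be a frame with $X\cap H_\nu\subseteq N_\nu$.

In $K$, choose a well-ordering $w$ of $\nu$ that is longer than every well-ordering of $\nu$ in $N_\nu$. A diagonal intersection gives a $K$-club $D\subseteq D(N)$ such that
$$\operatorname{otp}(w'\restriction\sigma)<\operatorname{otp}(w\restriction\sigma)$$
whenever $\sigma\in D$ and $w'\in N_\sigma$ well-orders $\nu$. We show that $w$ and a final segment of $D$ form a bound.

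Otherwise there is an unbounded $y\subseteq C^*\cap D$ of size $\operatorname{cf}\nu$ whose members satisfy $r(\sigma)\ge\operatorname{otp}(w\restriction\sigma)$. By Lemma 2.4, $y^X$ is a diagonal subset of $C$ contained in some $X_k$. Choose a frame $N'\in X$ for $X_k\cap\nu$ that captures the pairs $(w_\tau,D_\tau)$ as in Lemma 2.1.

Let $\sigma\in y$ be large and put $\tau=\sigma^X$. Then $\tau$ has an $N'$-label, so $\tau\in C^*$. Pulling back through $c_\tau$ gives a well-ordering $w'$ of $\nu$ and a club $D'$, both in $N'_\tau\cap X$, with
$$w_\tau=w'\restriction\tau,\qquad D_\tau=D'\cap\tau.$$
The least $\delta$ with $w',D'\in N'_\delta$ is in $X\cap\tau$, so it is below $\sigma$. Thus $w',D'\in N_\sigma$, and $\sigma\in D'$.

If $\sigma=\tau$, then $r(\sigma)=\operatorname{otp}(w'\restriction\sigma)$. If $\sigma<\tau$, then $\sigma\in D_\tau$, and $r(\sigma)<\operatorname{otp}(w'\restriction\sigma)$. In both cases $r(\sigma)<\operatorname{otp}(w\restriction\sigma)$, a contradiction. $\square$

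Now let $C\in V$ be a club of $\kappa$ consisting of singular cardinals above $\aleph_2$. Let $W$ be a generic ultrapower in case (a), and the generic extension in case (b). In $W$, the set $C\cup\{\kappa\}$ is a closed set of singular cardinals. By (K1) and (K3), $\kappa$ is inaccessible in $K^W$ and has the same subsets there as in $K$.

The Claim, applied in $W$, gives a bound $(w,D)\in K$ at $\kappa$. Let $E$ be the set of limit points of $D$ that lie in $C$. It is a club in $V$, so Lemma 2.4(c) gives a diagonal subset of $E$ in $W$. In particular, there is $\sigma\in E\cap C^*$.

The pair $(w\restriction\sigma,D\cap\sigma)$ is a bound at $\sigma$, so $r(\sigma)\le\operatorname{otp}(w\restriction\sigma)$. But $\sigma\in D$ gives $r(\sigma)<\operatorname{otp}(w\restriction\sigma)$. This is a contradiction. $\square$

## 5. Open problems

**A. Countable cofinality.** What is the strength of "$NS_\kappa^{\aleph_0}$ is precipitous over an inaccessible $\kappa$"?

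This is Problem B1 of [Gi1]. The known bounds are an $(\omega,<\kappa)$-repeat point and an $(\omega,\kappa)$-repeat point. Our argument does not decide between them, since Claim 1 uses generic ultrapowers at points of uncountable cofinality, including regular ones.

**B. The first inaccessible.** Does a precipitous ideal over a non-Mahlo inaccessible imply an inner model with a Woodin cardinal?

A positive answer would give the exact strength in Problems B3 and B4 of [Gi1]. The covering machinery described in [Sc-Zh] may allow the proof of Theorem 4.1 to be carried out below a Woodin cardinal. We have not done this.
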